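\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the Amalgamation of $\nabla$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
$\nabla$-algebras generalize Heyting algebras by inserting a modality into the adjunction that defines the implication. Akbar Tabatabai, Alizadeh and Memarzadeh used a functorial Kripke representation to prove the amalgamation property for several varieties of normal distributive $\nabla$-algebras. We give a direct proof of their theorem. The amalgam is the algebra of open sets of a dynamic topological system, and one short interpolation lemma shows that the maps into it are injective and preserve the implications. The only result we quote is the prime filter theorem. An additional compactness argument extends the theorem to full $\nabla$-algebras.
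\end{abstract}

\section{Introduction}

\subsubsection*{$\nabla$-Algebras and Amalgamation}

The implication of a $\nabla$-algebra is governed by the equivalence between $\nabla c \wedge a \leq b$ and $c \leq a \to b$. When $\nabla$ is the identity, this is the definition of the Heyting implication. These algebras originate in \cite{ImSpace}, and their theory was developed by Akbar Tabatabai, Alizadeh and Memarzadeh \cite{OGHI}. That paper culminates in an amalgamation theorem \cite[Theorem 6.10]{OGHI}. It covers the normal distributive $\nabla$-algebras, with or without a Heyting implication in the signature, under any combination of three conditions called right, left and faithful.

Amalgamation is closely tied to deductive interpolation, see \cite{Metcalfe}. The sequel \cite{OGHII} recalls the theorem and establishes deductive interpolation for some of the associated logics. Later, Akbar Tabatabai, Alizadeh and Mahmoudian \cite{CutFree} obtained Craig and deductive interpolation for the logic of normal Heyting $\nabla$-algebras from a cut-free calculus. For the amalgamation theorem as a whole, the only earlier proof we know is the one in \cite{OGHI}.

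\subsubsection*{Kripke Frames and Locales}

That proof follows the method used by Maksimova \cite{Maksimova} for Heyting algebras, and recently adapted to modal lattices in \cite{ABL}. One passes to the dual frames, forms their pullback, and returns to algebras by taking all upsets. For $\nabla$-algebras, most of the work lies in the two passages. The frames have two relations, and their morphisms must satisfy three or four conditions. Each property of the algebras has to be turned into a property of points, carried to the pullback, and turned back. In \cite[Section 6]{OGHI}, the preparation takes five lemmas and two theorems, parts of which are imported from \cite{ImSpace} and from Esakia duality.

For Heyting algebras, Pitts \cite{Pitts} found another route, which derives amalgamation and interpolation from properties of open maps of locales. It does not apply as it stands, because a distributive $\nabla$-algebra need not be a Heyting algebra and the usual form of interpolation can fail, see Remark \ref{Shape}.

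\subsubsection*{Our Contribution}

We prove the whole amalgamation theorem of \cite{OGHI} with no representation theory. The idea is to use a smaller amalgam. In place of all upsets, we take only the unions of sets $[x] \cap [y]$, where $x$ and $y$ come from the two given algebras and $[x]$ is the set of points containing $x$. The right, left and faithful conditions are then inherited from the generators. Likewise, the preservation of an implication need only be tested on the sets $[x] \cap [y]$. This test is an interpolation statement, Lemma \ref{Interpolation}, and it is the only lemma in the proof. Injectivity and the preservation of the Heyting implication follow from special cases of it. Thus, Kripke frames, their morphisms, the two functors and the correspondence results all become unnecessary.

Several ingredients are borrowed. Our points are the compatible pairs of prime filters used in \cite{Maksimova,OGHI}, and the second separation step in Lemma \ref{Interpolation} is a form of the calculation behind the back condition in \cite[Theorem 6.6]{OGHI}. The $\nabla$-algebra of a dynamic topological system comes from \cite{ImSpace}. Representing a distributive lattice by open sets goes back to Stone \cite{Stone}, and the use of locales and interpolation for amalgamation is in the spirit of \cite{Pitts}.

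Section \ref{Prel} contains the definitions and Section \ref{Amal} contains the proof. Section \ref{Full} is a supplement. It treats the fullness condition, which the amalgamation theorem of \cite{OGHI} leaves out.

\section{Preliminaries}\label{Prel}

In this section, we fix the terminology, following \cite{OGHI}. All lattices are bounded, and lattice maps preserve $0$ and $1$. We write $A$ for the underlying set of a lattice $\mathsf{A}$. A filter $P$ is \emph{prime} if it omits $0$ and its complement is closed under binary joins. Clearly, the inverse image of a prime filter under a lattice map is a prime filter.

\begin{theorem}\label{PFT}\cite{DP,Stone} (Prime filter theorem)
Let $M$ and $J$ be non-empty subsets of a distributive lattice, closed under binary meets and binary joins, respectively. If $m \nleq j$ for all $m \in M$ and $j \in J$, then some prime filter includes $M$ and is disjoint from $J$.
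\end{theorem}

This is the usual statement, applied to the filter ${\uparrow} M$ and the ideal ${\downarrow} J$.

\begin{definition}
A \emph{$\nabla$-algebra} $\mathcal{A}=(\mathsf{A}, \nabla, \to)$ is a lattice with a unary and a binary operation satisfying the \emph{adjunction}
\[
\nabla c \wedge a \leq b \quad \text{iff} \quad c \leq a \to b,
\]
for all $a,b,c \in A$. We abbreviate $1 \to a$ by $\Box a$ and consider these conditions:
\begin{description}
\item[$(D)$] \emph{distributive}: the lattice $\mathsf{A}$ is distributive;
\item[$(N)$] \emph{normal}: $\nabla 1=1$ and $\nabla(a \wedge b)=\nabla a \wedge \nabla b$, for all $a,b$;
\item[$(R)$] \emph{right}: $a \leq \nabla a$, for all $a$;
\item[$(L)$] \emph{left}: $\nabla a \leq a$, for all $a$;
\item[$(Fa)$] \emph{faithful}: $\nabla$ is onto;
\item[$(Fu)$] \emph{full}: $\Box$ is onto.
\end{description}
For a set $C$ of conditions, $\mathcal{V}(C)$ consists of the $\nabla$-algebras satisfying $C$. The class $\mathcal{V}_H(C)$ consists of the \emph{explicitly Heyting} algebras $(\mathsf{A}, \nabla, \to, \supset)$, where $(\mathsf{A}, \nabla, \to) \in \mathcal{V}(C)$ and $\supset$ is a Heyting implication on $\mathsf{A}$. These are automatically distributive. An \emph{embedding} is an injective map preserving every operation of the signature.
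\end{definition}

Two instances of the adjunction will be used. Taking $c=a \to b$ gives
\begin{equation}\label{MP}
\nabla(a \to b) \wedge a \leq b.
\end{equation}
Taking $a=1$ shows that $\nabla c \leq b$ iff $c \leq \Box b$. Thus, $\nabla$ is a left adjoint and preserves finite joins. In a normal $\nabla$-algebra, it is therefore a lattice map.

\begin{example}\label{DTS}\emph{(Dynamic Topological Systems \cite{ImSpace})}
Let $\pi$ be a continuous map from a space $X$ to itself. On the lattice $\mathcal{O}(X)$ of open sets, put
\[
\nabla U=\pi^{-1}(U), \qquad U \to V=\bigcup\{W \in \mathcal{O}(X) \mid \pi^{-1}(W) \cap U \subseteq V\}.
\]
Since $\pi^{-1}$ preserves unions, $U \to V$ is itself one of the sets $W$ in this union, and the adjunction follows. Since $\pi^{-1}$ also preserves intersections, we obtain a normal distributive $\nabla$-algebra, denoted by $\mathcal{O}(X,\pi)$. The implication of $\mathcal{O}(X,\mathrm{id})$ is the Heyting implication of $\mathcal{O}(X)$.
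\end{example}

\section{Amalgamation Property}\label{Amal}

In this section, we construct the amalgam, prove the interpolation lemma and deduce the theorem.

\begin{definition}
A class of algebras has the \emph{amalgamation property} if every pair of embeddings $f_i: \mathcal{A}_0 \to \mathcal{A}_i$ ($i=1,2$) between its members admits embeddings $g_i: \mathcal{A}_i \to \mathcal{B}$ into a member $\mathcal{B}$ with $g_1 \circ f_1=g_2 \circ f_2$.
\end{definition}

After renaming elements, we may assume that $f_1$ and $f_2$ are inclusions and $A_1 \cap A_2=A_0$. We call such a triple $(\mathcal{A}_0,\mathcal{A}_1,\mathcal{A}_2)$ of normal distributive $\nabla$-algebras a \emph{span}. In a span, $\nabla$ is a well-defined function on $A_1 \cup A_2$.

\medskip
\noindent\textbf{Open Set Construction.}
Given a span, let $X$ be the set of all $P \subseteq A_1 \cup A_2$ such that $P \cap A_i$ is a prime filter of $\mathsf{A}_i$, for $i=1,2$. For $a \in A_1 \cup A_2$ and $P \in X$, define
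\[
[a]=\{Q \in X \mid a \in Q\}, \qquad \pi(P)=\{z \in A_1 \cup A_2 \mid \nabla z \in P\}.
\]
By the definition of a prime filter, $a \mapsto [a]$ is a lattice map on each $\mathsf{A}_i$. Hence, the sets $[x] \cap [y]$, with $x \in A_1$ and $y \in A_2$, are closed under finite intersections. We give $X$ the topology with this basis. As $\nabla$ is a lattice map on each $\mathsf{A}_i$, we have $\pi(P) \in X$. Moreover,
\begin{equation}\label{Nabla}
\pi^{-1}([a])=[\nabla a],
\end{equation}
so $\pi$ is continuous. The amalgam will be $\mathcal{O}(X,\pi)$. Notice that the space $X$ and the sets $[a]$ depend only on the underlying lattices.

\begin{lemma}\label{Interpolation} (Interpolation)
In any span, let $a,b \in A_1$ and $y \in A_2$ satisfy $[\nabla y] \cap [a] \subseteq [b]$. Then, there is $c \in A_0$ such that $y \leq c$ and $\nabla c \wedge a \leq b$.
\end{lemma}
\begin{proof}
Suppose that there is no such $c$, and put $S=\{c \in A_0 \mid y \leq c\}$. The set $\{\nabla c \wedge a \mid c \in S\}$ is non-empty and closed under binary meets, and none of its elements is below $b$. By Theorem \ref{PFT}, some prime filter $P_1$ of $\mathsf{A}_1$ contains $a$ and every $\nabla c$ with $c \in S$, but omits $b$.

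Next, consider the following subsets of $A_2$:
\[
M=\{\nabla y \wedge u \mid u \in A_0 \cap P_1\}, \qquad J=A_0 - P_1.
\]
They are non-empty and closed under binary meets and binary joins, respectively. Assume $\nabla y \wedge u \leq v$, where $u \in A_0 \cap P_1$ and $v \in A_0$. Then $y \leq u \to v$, and as $\mathcal{A}_0$ is a subalgebra, $u \to v \in S$. Hence, $\nabla(u \to v) \wedge u \in P_1$, which gives $v \in P_1$ by \eqref{MP}. So no element of $M$ is below an element of $J$. By Theorem \ref{PFT}, some prime filter $P_2$ of $\mathsf{A}_2$ includes $M$ and is disjoint from $J$. This means that $\nabla y \in P_2$ and $P_2 \cap A_0=P_1 \cap A_0$.

Therefore, $P=P_1 \cup P_2$ satisfies $P \cap A_i=P_i$, for $i=1,2$. It is a point of $[\nabla y] \cap [a]$ outside $[b]$, a contradiction.
\end{proof}

\begin{theorem}\label{Main} (Amalgamation \cite{OGHI})
For every $C \subseteq \{R,L,Fa\}$, the amalgamation property holds in both $\mathcal{V}(C,D,N)$ and $\mathcal{V}_H(C,N)$.
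\end{theorem}
\begin{proof}
Given any span, put $\mathcal{B}=\mathcal{O}(X,\pi)$ and define $g_i: A_i \to \mathcal{O}(X)$ by $g_i(a)=[a]$. By Example \ref{DTS}, $\mathcal{B}$ is a normal distributive $\nabla$-algebra. The lattice maps $g_1$ and $g_2$ agree on $A_0$, and they preserve $\nabla$ by \eqref{Nabla}. Four things remain to be checked. By symmetry, we only consider $g_1$ in the first three.

\smallskip
I. \emph{Injectivity.} Let $a,b \in A_1$ and $[a] \subseteq [b]$. Apply Lemma \ref{Interpolation} with $y=1$. Then $c$ must be $1$, so $a=\nabla 1 \wedge a \leq b$.

\smallskip
II. \emph{The implication.} Let $a,b \in A_1$. By \eqref{MP} and \eqref{Nabla}, we have $\nabla[a \to b] \cap [a] \subseteq [b]$ and hence $[a \to b] \subseteq [a] \to [b]$. Conversely, take a basic open set $[x] \cap [y] \subseteq [a] \to [b]$, with $x \in A_1$ and $y \in A_2$. By the adjunction in $\mathcal{B}$,
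\[
[\nabla y] \cap [\nabla x \wedge a] \subseteq [b].
\]
Lemma \ref{Interpolation} provides $c \in A_0$ with $y \leq c$ and $\nabla(x \wedge c) \wedge a=\nabla c \wedge \nabla x \wedge a \leq b$. Thus, $x \wedge c \leq a \to b$, and so
\[
[x] \cap [y] \subseteq [x] \cap [c] \subseteq [a \to b].
\]
As $[a] \to [b]$ is a union of basic open sets, it equals $[a \to b]$.

\smallskip
III. \emph{The Heyting implication.} Suppose that the algebras are explicitly Heyting and the inclusions preserve $\supset$. Then, the algebras $(\mathsf{A}_i, \mathrm{id}, \supset)$ also form a span, with the same space $X$ and the same maps $g_i$. Its amalgam is $\mathcal{O}(X,\mathrm{id})$. Hence, part II for this span says that $g_1$ takes $\supset$ to the Heyting implication of $\mathcal{O}(X)$.

\smallskip
IV. \emph{The conditions in $C$.} Every open set has the form $\bigcup_j ([x_j] \cap [y_j])$, with $x_j \in A_1$ and $y_j \in A_2$, and by \eqref{Nabla},
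\[
\nabla \bigcup_j \big([x_j] \cap [y_j]\big)=\bigcup_j \big([\nabla x_j] \cap [\nabla y_j]\big).
\]
Comparing term by term, each of $(R)$ and $(L)$ passes from $\mathcal{A}_1$ and $\mathcal{A}_2$ to $\mathcal{B}$. If $\nabla$ is onto in $\mathcal{A}_1$ and $\mathcal{A}_2$, the right-hand side ranges over all open sets, so $(Fa)$ passes to $\mathcal{B}$ as well.
\end{proof}

\begin{remark}\label{Shape}
In the explicitly Heyting case, Lemma \ref{Interpolation} for $(\mathsf{A}_i,\mathrm{id},\supset)$ and $a=1$ shows that $[y] \subseteq [b]$ implies $y \leq c \leq b$, for some $c \in A_0$. With its symmetric version, this is the \emph{superamalgamation property} for $\mathcal{V}_H(C,N)$.

In general, however, $\nabla$ cannot be deleted from the lemma. Let $\mathsf{A}_0$ be the chain $0<m<t<1$, and obtain $\mathsf{A}_i$ by adding an element $e_i$ with $m \wedge e_i=0$ and $m \vee e_i=t$. Put $\nabla 1=1$ and $\nabla a=0$ for $a \neq 1$. Let $a \to b$ be $1$ if $a \leq b$, and $t$ otherwise. This is a span in which $[e_2]=[t]-[m]=[e_1]$, while no $c \in A_0$ satisfies $e_2 \leq c \leq e_1$.
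\end{remark}

\section{Full $\nabla$-Algebras}\label{Full}

In this section, we extend Theorem \ref{Main} to the condition $(Fu)$ by passing to a subspace on which $\pi$ is onto. We use the standard fact that a $\nabla$-algebra is full iff $\nabla$ reflects the order. Indeed, if $\nabla a \leq \nabla b$ and $b=\Box d$, then $\nabla a \leq d$ and so $a \leq b$. Conversely, if $\nabla$ reflects the order, then $\nabla\Box\nabla a \leq \nabla a$ and $a \leq \Box\nabla a$ give $a=\Box\nabla a$.

\begin{theorem}
The conclusion of Theorem \ref{Main} holds for all $C \subseteq \{R,L,Fa,Fu\}$.
\end{theorem}
\begin{proof}
We may assume $Fu \in C$. Given a span in one of the two classes, construct $X$ and $\pi$ as before and put $Y=\bigcap_{n \geq 0} \pi^n(X)$. Let $(\sigma, \Rightarrow)$ be $(\nabla,\to)$. In the explicitly Heyting case, allow it to be $(\mathrm{id},\supset)$ as well. We claim:
\begin{description}
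\item[$(i)$] $\pi(Y)=Y$.
\item[$(ii)$] If $a,b \in A_1$, $y \in A_2$ and $Y \cap [\sigma y] \cap [a] \subseteq [b]$, then $y \leq c$ and $\sigma c \wedge a \leq b$, for some $c \in A_0$.
\end{description}
For the proof of these claims only, give $X$ the topology inherited from the product $2^{A_1 \cup A_2}$. Each condition defining $X$ involves finitely many coordinates, so $X$ is compact Hausdorff. The sets $[a]$ are clopen and, with their complements, generate this topology. Hence, $\pi$ is continuous by \eqref{Nabla}, and the sets $\pi^n(X)$ form a decreasing sequence of closed sets.

For $(i)$, the inclusion $\pi(Y) \subseteq Y$ is clear. If $P \in Y$, the closed sets $\pi^{-1}(\{P\}) \cap \pi^n(X)$ are non-empty and decreasing. By compactness, they have a common point, which is a preimage of $P$ in $Y$.

For $(ii)$, the closed set $([\sigma y] \cap [a])-[b]$ is disjoint from $Y$ and hence, by compactness, from some $\pi^n(X)$. Taking inverse images under $\pi^n$ gives
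\[
[\nabla^n \sigma y] \cap [\nabla^n a] \subseteq [\nabla^n b].
\]
Now, $\nabla^n\sigma z=\sigma\nabla^n z$, so $\nabla^n \sigma z \wedge u \leq v$ iff $z \leq \Box^n(u \Rightarrow v)$. Thus, the lattices $\mathsf{A}_i$ with the modality $\nabla^n\sigma$ and the implication $\Box^n(u \Rightarrow v)$ form a span. Lemma \ref{Interpolation} for this span provides $c \in A_0$ with $y \leq c$ and $\nabla^n(\sigma c \wedge a) \leq \nabla^n b$. As $\mathcal{A}_1$ is full, $\sigma c \wedge a \leq b$.

Finally, return to the original topology and consider the subspace $Y$. The maps $a \mapsto [a] \cap Y$ into $\mathcal{O}(Y,\pi|_Y)$ are lattice maps that preserve $\nabla$ and agree on $A_0$, and the sets $[x] \cap [y] \cap Y$ form a basis. Therefore, parts I--IV of the proof of Theorem \ref{Main} apply, with $(ii)$ in place of Lemma \ref{Interpolation}. By $(i)$, the operation $(\pi|_Y)^{-1}$ reflects inclusion, so $\mathcal{O}(Y,\pi|_Y)$ is also full.
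\end{proof}

\end{document}
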